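\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[breaklinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\gamma}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Gs}{\mathscr{G}}
\newcommand{\sumj}{\sideset{}{''}\sum_{j}}
\newcommand{\slit}{\mathbb{C}\setminus(-\infty,0]}
\allowdisplaybreaks

\begin{document}
\title[Extended higher Herglotz functions]{Extended higher Herglotz functions.
An elementary proof of the functional equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2021, Dixit, Gupta and Kumar introduced the extended higher Herglotz function
$\F_{k,N}(x)$ and generalized to it Zagier's two-term functional equation for the
Herglotz function. Their proof, like a later one by Gupta and Kumar, shifts the
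contour in a Mellin integral of a product of two zeta functions. We prove the full
theorem by summing one rational function in two ways. No contour integral is used,
and $\zeta(s)$ occurs only for real $s>1$. The same computation covers $k>N$. The
second kind of functional equation found by Dixit, Gupta and Kumar then follows by
adding two instances of the first.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Zagier's Kronecker limit formula for real quadratic fields \cite{zagier} expresses
the constant term at $s=1$ of the zeta function of a narrow ideal class through the
series
\begin{equation*}
F(x):=\sum_{n=1}^{\infty}\frac{\psi(nx)-\log(nx)}{n}\qquad(x\in\slit),
\end{equation*}
where $\psi=\Gamma'/\Gamma$. Following Radchenko and Zagier \cite{raza}, $F$ is
called the \emph{Herglotz function}. Zagier \cite[Section 7]{zagier} showed that
\begin{equation}\label{zag}
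F(x)+F\left(\frac1x\right)=\frac12\log^2x+\frac{\pi^2}{6}-\g^2-2\g_1
-\frac{\pi^2}{6}\left(x+\frac1x\right),
\end{equation}
where $\g$ is Euler's constant and $\g_1$ is the first Stieltjes constant. Vlasenko
and Zagier \cite{vz} found the analogous relation for the \emph{higher Herglotz
function} $\sum_{n\ge1}\psi(nx)n^{-k}$, $k>1$.

Dixit, Gupta and Kumar \cite{dgk} placed both functions in the family of
\emph{extended higher Herglotz functions}
\begin{equation}\label{def}
\F_{k,N}(x):=\sum_{n=1}^{\infty}\frac{\psi(n^Nx)-\log(n^Nx)}{n^k}
\qquad(x\in\slit),
\end{equation}
where $k,N>0$ and $k+N>1$. Their main theorem \cite[Theorem 2.1]{dgk}, which is
Theorem \ref{main} below, generalizes \eqref{zag} to integers $1\le k\le N$. To
prove it, they write $\F_{k,N}$ as a line integral by means of Kloosterman's formula
for $\psi(x+1)-\log x$. They move the line across the poles of a product of two zeta
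functions, split the new integral into $N$ parts by a trigonometric identity, and
apply Kloosterman's formula to each part. Gupta and Kumar \cite{gk} removed the
restriction $k\le N$ by the same method. For odd $k$ and $N$ there is also a second
kind of functional equation \cite[Theorems 2.2 and 2.3]{dgk}. It has a separate
proof, which needs the evaluation of a series of Raabe's cosine integrals and the
functional equation of $\zeta(s)$. We know of no other proofs for general $N$.

For $N=1$, proofs by double series are known, and they are the closest in spirit to
ours. Dixit, Sathyanarayana and Sharan \cite{dss} derived \eqref{zag} from the
Laurent expansion at $z=1$ of the Mordell--Tornheim series
$\sum_{m,n}(mn)^{-1}(n+mx)^{1-z}$, which they obtained from an integral
representation. Sathyanarayana and Sharan \cite{ss1,ss2} extended this approach to
the relation of Vlasenko and Zagier. Chavan, Chavan, Vignat and Wakhare \cite{ccvw}
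obtained the case $N=1$, $k>1$ of the second kind of equation from a convolution
identity for Dirichlet series. See also Chavan's partial fraction proof \cite{chavan}
of Ramanujan's formula for $\zeta(2m+1)$.

The purpose of this paper is to give a short and elementary proof for every $N$.
Consider
\begin{equation}\label{double}
\sum_{m,n\ge1}\frac{n^{N-k}x}{m(m+n^Nx)}.
\end{equation}
The sum over $m$ is the usual series for the digamma function, and it produces
$\F_{k,N}(x)$. As a function of $n$, the summand has $N$ simple poles, so the sum
over $n$ gives $N$ digamma functions. These produce the other $N$ terms of the
functional equation. We truncate the sum over $n$, so that the argument also covers
$k=1$, where \eqref{double} diverges. Both devices used here, summing a double series
in two orders and summing a rational function by means of $\psi$
\cite[Section 6.8]{as}, are classical. The identities themselves are due to
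\cite{dgk} and \cite{gk}; our contribution is the proof.

\section{Main results}\label{mr}

From now on $k$ and $N$ are positive integers, and logarithms and powers take their
principal values. As in \cite{dgk}, $\sum_j''$ runs over the $N$ values
$j=-(N-1),-(N-3),\dots,N-1$. We put
\begin{equation*}
a:=\frac{k-1}{N},\qquad w_j=w_j(x):=x^{-1/N}e^{-i\pi j/N}.
\end{equation*}

\subsection{The functional equation for $\F_{k,N}(x)$}

\begin{theorem}[{\cite[Theorem 2.1]{dgk}}]\label{main}
Let $x\in\slit$. Put $\mathscr{B}(k,N,x):=-\zeta(2)x^{1/N}$ if $k=N$, and
$\mathscr{B}(k,N,x):=0$ otherwise. If $1<k\le N$, then
\begin{align}\label{fe}
&x^{-a}\F_{k,N}(x)-\frac{(-1)^k}{N}\sumj e^{i\pi ja}\F_{1+a,\frac1N}(w_j)\nonumber\\
&\quad=\frac{\pi\zeta(1+a)}{N\sin(\pi a)}
+x^{-a}\big(-(\g+\log x)\zeta(k)+N\zeta'(k)\big)
-\frac{\zeta(k+N)}{x^{1+a}}+\mathscr{B}(k,N,x).
\end{align}
Moreover, for every $N\ge1$,
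\begin{align}\label{fe1}
\F_{1,N}(x)+\frac1N\sumj\F_{1,\frac1N}(w_j)
&=\frac1N\left\{\frac{\pi^2}{6}-(N-1)\g\log x+\frac12\log^2x
-N\g^2-(N^2+1)\g_1\right\}\nonumber\\
&\quad-\frac{\zeta(N+1)}{x}+\mathscr{B}(1,N,x).
\end{align}
\end{theorem}

The case $N=1$ of \eqref{fe1} is \eqref{zag}. The left-hand sides of \eqref{fe} and
\eqref{fe1} both have the form $x^{-a}\big(\F_{k,N}(x)+\Gs_{k,N}(x)\big)$, where
\begin{equation}\label{G}
\Gs_{k,N}(x):=\frac1N\sumj(-w_j)^{1-k}\F_{1+a,\frac1N}(w_j).
\end{equation}

With a finite geometric series added, our proof also gives the extension to $k>N$.
This is due to Vlasenko and Zagier \cite{vz} for $N=1$ and, in a slightly different
normalization, to Gupta and Kumar \cite[Theorem 2.5]{gk} for
$N>1$.\footnote{In the finite sums in the arXiv version of \cite[Theorem 2.5]{gk},
read $\zeta(k-Nj)x^{j-(k-1)/N}$ for $\zeta(k-N)x^{j+(k-1)/N}$.}

\begin{theorem}\label{allk}
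Let $k>1$, $N\ge1$ and $x\in\slit$. Then
\begin{align}\label{feall}
\F_{k,N}(x)+\Gs_{k,N}(x)
&=-(\g+\log x)\zeta(k)+N\zeta'(k)-\frac{\zeta(k+N)}{x}\nonumber\\
&\quad-\sum_{1\le r<a}\zeta(r+1)\zeta(k-rN)(-x)^r+P(x)+Q(x).
\end{align}
Here $Q(x):=(-x)^{k/N}\zeta(1+k/N)$ if $N\mid k$, $Q(x):=0$ otherwise, and
\begin{equation*}
P(x):=\begin{cases}
\dfrac{\pi\zeta(1+a)}{N\sin(\pi a)}\,x^a&\text{if }a\notin\mathbb{Z},\\[3mm]
\dfrac{(-x)^a}{N}\big((\log x-N\g)\zeta(1+a)+\zeta'(1+a)\big)&\text{if }a\in\mathbb{Z}.
\end{cases}
\end{equation*}
\end{theorem}

\subsection{The functional equation of the second kind}

If $k$ and $N$ are odd and $a$ is an integer, then $a$ is even. The next theorem
combines \cite[Theorems 2.2 and 2.3]{dgk}; the variable $x$ used there is our
$2\pi v$.

\begin{theorem}\label{second}
Let $k$ and $N$ be odd, let $\operatorname{Re}(v)>0$, and put
\begin{equation*}
S:=\sumj e^{-i\pi ja/2}\left\{\F_{1+a,\frac1N}\left(iv^{-1/N}e^{\frac{i\pi j}{2N}}\right)
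+\F_{1+a,\frac1N}\left(-iv^{-1/N}e^{\frac{i\pi j}{2N}}\right)\right\}.
\end{equation*}
If $k>1$, then
\begin{equation}\label{sec}
S=(-1)^{\frac{k+1}{2}}Nv^{-a}\Big\{\F_{k,N}(iv)+\F_{k,N}(-iv)
+2\big((\g+\log v)\zeta(k)-N\zeta'(k)\big)+\mathscr{C}\Big\},
\end{equation}
where
\begin{align*}
\mathscr{C}&:=2\sum_{1\le r<a/2}(-1)^r\zeta(2r+1)\zeta(k-2rN)v^{2r}\\
&\qquad+\begin{cases}
-\dfrac{\pi\zeta(1+a)}{N\sin(\pi a/2)}\,v^a&\text{if }a\notin\mathbb{Z},\\[3mm]
\dfrac{2(-1)^{a/2}}{N}\,v^a\big((N\g-\log v)\zeta(1+a)-\zeta'(1+a)\big)
&\text{if }a\in\mathbb{Z}.
\end{cases}
\end{align*}
If $k=1$, then
\begin{align}\label{sec1}
S&=-N\big(\F_{1,N}(iv)+\F_{1,N}(-iv)\big)\nonumber\\
&\quad+\frac{\pi^2}{12}-2(N-1)\g\log v+\log^2v-2N\g^2-2(N^2+1)\g_1.
\end{align}
\end{theorem}

\begin{remark}
This statement corrects two misprints in the arXiv version of \cite{dgk}. In the
second case of $\mathscr{C}$, the term $N\g$ is printed there as $\g$; the factor $N$
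does appear in the corresponding term of \cite[Theorem 2.5]{gk}. Also, the weight
$e^{i\pi(j-1)/2}$ in \cite[Theorem 2.3]{dgk} should be $1$, which is the value at
$k=1$ of the weight in \cite[Theorem 2.2]{dgk}.
\end{remark}

\section{Proofs of the functional equations}\label{proofs}

Write $\phi(z):=\psi(z)-\log z$. We use the textbook properties
\cite[6.3.5, 6.3.16, 6.3.18]{as}
\begin{gather}
\psi(z+1)=\psi(z)+\frac1z=-\g+\sum_{m=1}^{\infty}\frac{z}{m(m+z)},\label{psi}\\
\phi(z)=O_\delta(1/|z|)\qquad(|z|\ge\delta,\ |\arg z|\le\pi-\delta,\ \delta>0),
\label{bound}
\end{gather}
Euler's integral $\int_0^\infty t^{-a}(1+t)^{-1}dt=\pi/\sin(\pi a)$ for $0<a<1$, and
the relations that define $\g$ and $\g_1$:
\begin{equation}\label{gammas}
\sum_{n\le y}\frac1n=\log y+\g+O\left(\frac1y\right),\qquad
\sum_{n\le y}\frac{\log n}{n}=\frac12\log^2y+\g_1+o(1)\qquad(y\to\infty).
\end{equation}

By \eqref{bound}, the series \eqref{def} converges locally uniformly on $\slit$. Each
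$w_j$ maps this domain into itself, because $|\arg x+\pi j|<N\pi$. So both sides of
\eqref{fe}, \eqref{fe1} and \eqref{feall} are holomorphic there, and it suffices to
prove these identities for fixed $x>0$. Implied constants may depend on $k$, $N$
and $x$.

\subsection{Proof of Theorem \ref{main}}

Let $1\le k\le N$. For $m\ge1$ put $z_{m,j}:=m^{1/N}w_j$. The numbers $-z_{m,j}$ are
the $N$ roots of $m+u^Nx$, so we have the partial fraction decomposition
\begin{equation*}
R_m(u):=\frac{u^{N-k}x}{m+u^Nx}=\frac1N\sumj\frac{(-z_{m,j})^{1-k}}{u+z_{m,j}}.
\end{equation*}
Let $M$ be a positive integer. Since $\sum_{n=0}^{M-1}(n+z)^{-1}=\psi(M+z)-\psi(z)$
and $\int_0^M(u+z)^{-1}du=\log(M+z)-\log z$ for $z\in\slit$, it follows that
\begin{equation}\label{key}
\sum_{n=0}^{M-1}R_m(n)-\int_0^MR_m(u)\,du
=\frac1N\sumj(-z_{m,j})^{1-k}\big(\phi(M+z_{m,j})-\phi(z_{m,j})\big).
\end{equation}
We divide \eqref{key} by $m$, sum over $m\ge1$, and let $M\to\infty$.

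On the right, the terms $-\phi(z_{m,j})$ give $-\Gs_{k,N}(x)$, by \eqref{def} and
\eqref{G}. The points $z_{m,j}$ and $M+z_{m,j}$ lie in the sector
$|\arg z|\le\pi-\pi/N$, and $|M+z_{m,j}|\ge(M+|z_{m,j}|)\sin\frac{\pi}{2N}$. Hence, by
\eqref{bound} and dominated convergence, the terms $\phi(M+z_{m,j})$ give
\begin{equation}\label{error}
O\Bigg(\sum_{m=1}^\infty\frac{1}{m(M+m^{1/N})}\Bigg)=o(1).
\end{equation}

On the left, $R_m(0)$ is $x/m$ if $k=N$ and $0$ otherwise, so the term $n=0$ gives
$-x^a\mathscr{B}(k,N,x)$. By \eqref{psi}, a term $n\ge1$ gives
\begin{equation}\label{column}
\sum_{m=1}^\infty\frac{n^{N-k}x}{m(m+n^Nx)}
=\frac{\phi(n^Nx)}{n^k}+\frac{1}{n^{k+N}x}+\frac{\g+\log(n^Nx)}{n^k}.
\end{equation}
In the integral we substitute $t=u^Nx/m$ and write $y:=M^Nx$, so that
\begin{equation}\label{integral}
\int_0^MR_m(u)\,du=\frac1N\left(\frac xm\right)^a\int_0^{y/m}\frac{t^{-a}}{1+t}\,dt.
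\end{equation}
Altogether,
\begin{align}\label{limit}
&\F_{k,N}(x)+\Gs_{k,N}(x)+\frac{\zeta(k+N)}{x}-x^a\mathscr{B}(k,N,x)\nonumber\\
&\qquad=\lim_{M\to\infty}\left\{\frac{x^a}{N}\sum_{m=1}^\infty\frac1{m^{1+a}}
\int_0^{y/m}\frac{t^{-a}}{1+t}\,dt
-\sum_{n=1}^{M-1}\frac{\g+\log x+N\log n}{n^k}\right\}.
\end{align}

\medskip\noindent
\textbf{Case 1}: $k>1$. Here $0<a<1$. By monotone convergence and Euler's integral,
the limit is
\begin{equation*}
\frac{\pi\zeta(1+a)}{N\sin(\pi a)}\,x^a-(\g+\log x)\zeta(k)+N\zeta'(k).
\end{equation*}
Dividing \eqref{limit} by $x^a$ gives \eqref{fe}.

\medskip\noindent
\textbf{Case 2}: $k=1$. Here $a=0$. With $h(t):=t^{-1}\log\big(1+\min(t,1/t)\big)$,
the sum over $m$ in \eqref{limit} is
\begin{equation*}
\sum_{m=1}^\infty\frac1m\log\left(1+\frac ym\right)
=\sum_{m\le y}\frac{\log y-\log m}{m}+\frac1y\sum_{m=1}^\infty h\left(\frac my\right).
\end{equation*}
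The last term is a Riemann sum of the positive decreasing function $h$, so it tends to
\begin{equation*}
\int_0^\infty h(t)\,dt=2\int_0^1\frac{\log(1+t)}{t}\,dt
=2\sum_{n=1}^\infty\frac{(-1)^{n-1}}{n^2}=\frac{\pi^2}{6}.
\end{equation*}
By \eqref{gammas}, the expression in braces in \eqref{limit} is therefore
\begin{equation*}
\frac1N\left(\frac12\log^2y+\g\log y-\g_1+\frac{\pi^2}{6}\right)
-(\g+\log x)(\log M+\g)-\frac N2\log^2M-N\g_1+o(1).
\end{equation*}
As $\log y=N\log M+\log x$, the terms containing $\log M$ cancel, and the limit is
\begin{equation*}
\frac1N\left(\frac12\log^2x+\g\log x-\g_1+\frac{\pi^2}{6}\right)-\g^2-\g\log x-N\g_1.
\end{equation*}
This gives \eqref{fe1} and completes the proof.\qed

\subsection{Proof of Theorem \ref{allk}}

For $k\le N$ the statement is \eqref{fe}. So let $k=qN+\ell$ with $q\ge1$ and
$1\le\ell\le N$, and now put $R_m(u):=u^{N-\ell}x/(m+u^Nx)$. Take \eqref{key} with
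$\ell$ in place of $k$, multiply it by $(-x/m)^q/m$, and sum over $m$. Since
$-x/m=(-z_{m,j})^{-N}$, the factor $(-z_{m,j})^{1-\ell}$ becomes $(-z_{m,j})^{1-k}$.
By \eqref{error}, the right-hand side is again $-\Gs_{k,N}(x)+o(1)$.

On the left, the term $n=0$ gives $-Q(x)$. For $n\ge1$ we use the finite geometric
series
\begin{equation*}
\left(-\frac xm\right)^qR_m(n)=\frac{n^{N-k}x}{m+n^Nx}
+\sum_{r=1}^q\left(-\frac xm\right)^r\frac1{n^{k-rN}}
\end{equation*}
and \eqref{column}, which holds for every $k$. We obtain
\begin{align}\label{limit2}
&\F_{k,N}(x)+\Gs_{k,N}(x)+\frac{\zeta(k+N)}{x}+(\g+\log x)\zeta(k)-N\zeta'(k)-Q(x)
\nonumber\\
&\qquad=\lim_{M\to\infty}\left\{\sum_{m=1}^\infty\frac{(-x)^q}{m^{q+1}}\int_0^MR_m(u)\,du
-\sum_{r=1}^q(-x)^r\zeta(r+1)\sum_{n=1}^{M-1}\frac1{n^{k-rN}}\right\}.
\end{align}
The terms with $r<a$ have $k-rN>1$ and give the finite sum in \eqref{feall}. It
remains to show that the other terms give $P(x)$.

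If $\ell>1$, then every $r\le q$ satisfies $r<a$. Apply \eqref{integral} with
$(\ell-1)/N=a-q$ in place of $a$. As in Case 1, the sum over $m$ tends to
\begin{equation*}
\frac{(-1)^q\pi\zeta(1+a)}{N\sin(\pi(a-q))}\,x^a=P(x).
\end{equation*}

If $\ell=1$, then $a=q$ and $N\int_0^MR_m(u)\,du=\log y-\log m+\log(1+m/y)$. Since
$q\ge1$, dominated convergence gives $\sum_m m^{-q-1}\log(1+m/y)\to0$. So the sum
over $m$ in \eqref{limit2} is
\begin{equation*}
\frac{(-x)^q}{N}\big((N\log M+\log x)\zeta(q+1)+\zeta'(q+1)\big)+o(1).
\end{equation*}
The term $r=q$ is $(-x)^q\zeta(q+1)(\log M+\g)+o(1)$, and the difference tends to
$P(x)$.\qed

\subsection{Proof of Theorem \ref{second}}

As $N$ is odd, every $j$ is even, and the $w_j(x)$ are the $N$ solutions of
$w^N=1/x$. Thus the numbers $w_j(iv)$ and $w_j(-iv)$ together are the $2N$ solutions
of $w^{2N}=-v^{-2}$. The $2N$ distinct numbers $w=\pm iv^{-1/N}e^{i\pi j/(2N)}$ solve
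the same equation. As $k$ is odd, they satisfy
$(-w)^{1-k}=(-1)^{(k-1)/2}v^ae^{-i\pi ja/2}$. Therefore, by \eqref{G},
\begin{equation}\label{GS}
\Gs_{k,N}(iv)+\Gs_{k,N}(-iv)=\frac{(-1)^{(k-1)/2}}{N}\,v^aS.
\end{equation}

For $k>1$, add the instances $x=iv$ and $x=-iv$ of \eqref{feall}, using
$\log(\pm iv)=\log v\pm i\pi/2$. The odd powers of $x$ cancel. These are
$\zeta(k+N)/x$, the terms with odd $r$, and $Q(x)$. Furthermore,
\begin{equation*}
P(iv)+P(-iv)=\begin{cases}
\dfrac{\pi\zeta(1+a)}{N\sin(\pi a/2)}\,v^a&\text{if }a\notin\mathbb{Z},\\[3mm]
\dfrac{2(-1)^{a/2}}{N}\,v^a\big((\log v-N\g)\zeta(1+a)+\zeta'(1+a)\big)
&\text{if }a\in2\mathbb{Z}.
\end{cases}
\end{equation*}
So the right-hand sides add up to
$-2\big((\g+\log v)\zeta(k)-N\zeta'(k)\big)-\mathscr{C}$, and \eqref{GS} gives
\eqref{sec}.

For $k=1$, add the same two instances of \eqref{fe1}. The terms $\zeta(N+1)/x$ and
$\mathscr{B}(1,N,x)$ are odd in $x$ and cancel, while
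$\frac12\log^2(iv)+\frac12\log^2(-iv)=\log^2v-\pi^2/4$. Together with \eqref{GS},
this gives \eqref{sec1}.\qed

\section{Concluding Remarks}\label{cr}

All three theorems come from the finite identity \eqref{key}. We end with two
comments on what this explains.

\medskip
(1) Each term of Theorem \ref{main} has an elementary origin. The $N$ rotated
arguments come from the poles of $R_m$, and their coefficients from its partial
fractions. The exceptional term $\mathscr{B}$ comes from the value $R_m(0)$, and the
factor $\pi/\sin(\pi a)$ from the integral of $R_m$. The condition $k\le N$ says
exactly that $R_m$ has no pole at the origin. For $k>N$, the principal part at the
origin produces the products of zeta values in \eqref{feall}.

\medskip
(2) In \cite[Section 3.1]{dgk}, the two kinds of functional equation are shown to be
equivalent for odd $k$ and $N$ with $1<k\le N$, by a further computation with line
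integrals. Identity \eqref{GS} shows that the passage from the first kind to the
second is a relabelling of the roots of $w^{2N}=-v^{-2}$, and that it is available for
all odd $k$ and $N$.

\end{document}
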